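\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[Sharp Liouville theorems for minimal submanifolds]{Sharp Liouville theorems for minimal submanifolds of any dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a properly immersed minimal disk in $\RR^N$ with density $\Theta$ at infinity, a harmonic function whose negative part is $o(|x|^{1/\Theta})$ is constant. We prove this under a hypothesis that allows infinite genus, and we find the optimal local H\"older estimate on disks. In every dimension, and with no assumption on the topology, we show that finite density turns a one-sided polynomial bound for a harmonic function into a two-sided one. The slowly growing harmonic functions form a space of dimension at most $\Theta$, for a growth rate that depends on $\Theta$ alone. In particular, the Liouville theorem holds when $\Theta<2$. In dimensions three and higher it fails at $\Theta=2$, even for embedded disks.
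\end{abstract}

\maketitle

\section{Introduction}

In this paper $\Sigma^n\subset\RR^N$ is a connected, properly immersed minimal submanifold with $n\geq 2$. It has no boundary unless we say otherwise. Sets such as $B_r\cap\Sigma$ are taken in the domain of the immersion, $|S|$ is the volume of $S$, and $\omega_n$ is the volume of the unit ball in $\RR^n$. The ratio
$\Theta(r)=|B_r\cap\Sigma|/(\omega_n r^n)$ is nondecreasing, and its limit $\Theta\geq 1$ is the density at infinity. We set $u_\pm=\max\{\pm u,0\}$.

\vskip2mm
We begin with surfaces.

\begin{Thm}\label{t:surface}
Let $\Sigma^2\subset\RR^N$ have $\Theta<\infty$. Assume that $\Sigma$ is a disk or, more generally, that
\begin{enumerate}
\item[($\star$)] for some $x_0\in\Sigma$, the component $\Sigma_r$ of $B_r(x_0)\cap\Sigma$ through $x_0$ has connected boundary for almost every large $r$.
\end{enumerate}
Then every harmonic function $u$ on $\Sigma$ with $u_-(x)=o(|x|^{1/\Theta})$ as $|x|\to\infty$ is constant.
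\end{Thm}

Colding and Minicozzi proved that on a disk with $|B_r\cap\Sigma|\leq C_a\,r^2$, a harmonic function with $u\geq -C\,(1+|x|^\alpha)$ is constant provided that $\alpha<-\log_2(1-\e^{-24\,C_a})$; see Theorem 1.1 in \cite{CM1} and the survey \cite{CM2}. Since $\Theta\leq C_a/\pi$, Theorem \ref{t:surface} allows every $\alpha<\pi/C_a$. For Enneper's surface, the threshold goes from less than $10^{-98}$ to its true value $\frac13$. For each integer $m\geq1$, the embedded disk
\begin{align}\label{e:Gamma}
\Gamma_m=\{(z^m,z)\,|\,z\in\CC\}\subset\RR^4
\end{align}
has $\Theta=m$ and carries the harmonic function $\operatorname{Re}z=O(|x|^{1/m})$. Thus $o$ cannot be replaced by $O$.

Condition ($\star$) holds for every surface with finite genus and one end. It also holds for Scherk's singly periodic surface,\footnote{This is the surface $\sin x_3=\sinh x_1\,\sinh x_2$, with $x_0=0$. For $r\notin\pi\mathbb Z$, it meets $\partial B_r$ in four arcs over an interval $|x_3|\leq h$, one in each sector cut out by the planes $x_1=\pm x_2$. The arcs join in pairs on one of these planes at height $h$ and on the other at height $-h$, so they form a single closed curve.} which has infinite genus.

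\vskip1mm
The next theorem keeps only the volume bound. The dimension and the topology are arbitrary.

\begin{Thm}\label{t:main}
Let $\Sigma^n\subset\RR^N$ have $\Theta<\infty$. For $\alpha\geq0$, let $\cH_\alpha$ be the set of harmonic functions $u$ on $\Sigma$ with $u\geq-C\,(1+|x|^\alpha)$ for some $C=C(u)$.
\begin{enumerate}
\item Each $u\in\cH_\alpha$ satisfies $|u|\leq C'\,(1+|x|^\alpha)$ for some $C'$. In particular, $\cH_\alpha$ is a vector space and positive harmonic functions are bounded.
\item If $0<\alpha<1$, then
\begin{align}
\dim\cH_\alpha\leq\left[\left(\frac3\alpha\right)^{2\alpha}\Theta\right]^{\frac1{1-\alpha}}\,.\notag
\end{align}
Hence $\dim\cH_\alpha\leq\Theta$ for some $\alpha>0$ that depends only on $\Theta$, and not on $n$ or $N$.
\item If $\alpha<\frac12\log\frac2\Theta$, then every $u\in\cH_\alpha$ is constant.
\end{enumerate}
\end{Thm}

The bound $\dim\cH_\alpha\leq\Theta$ is attained for every $n$ and every integer $\Theta$.\footnote{Let $\ell_1,\dots,\ell_k$, $k\geq2$, be pairwise independent linear forms on $\CC^2$. The curve $\ell_1\cdots\ell_k=1$ is smooth and connected, with $\Theta=k$. On the end where $\ell_j\to0$, the harmonic function $\sum_i c_i\log|\ell_i|$ equals $(\sum_ic_i-k\,c_j)\log|x|+O(1)$. With the constants, these functions span a space of dimension $k$. Now take the product with $\RR^{n-2}$.} We do not claim that the exponents in (2) and (3) are optimal. However, the restriction $\Theta<2$ in (3) is needed in higher dimensions even for disks. This can be read off from special Lagrangians of Joyce, \cite{J}:

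\begin{Pro}\label{p:example}
For each $n\geq3$ there is a properly embedded, area-minimizing $\Sigma^n\subset\RR^{2n}$, diffeomorphic to $\RR^n$ and with $\Theta=2$, on which a nonconstant coordinate function grows at most logarithmically. For $n\geq4$ this function is bounded.
\end{Pro}

It is remarked in \cite{CM1} that most of the techniques there apply in higher dimensions. Proposition \ref{p:example} shows that the Liouville theorem for disks does not itself extend, and Theorem \ref{t:main} is a substitute for it.

For the coordinate functions, the two theorems say the following.

\begin{Cor}\label{c:slab}
If $\Sigma^n$ has $\Theta<\infty$ and lies in a half-space, then it lies in a slab. If $\Sigma^2$ is as in Theorem \ref{t:surface} and $(x_i)_-=o(|x|^{1/\Theta})$ for $i=3,\dots,N$, then $\Sigma$ is a plane.
\end{Cor}

For $N\geq4$, the exponent in such a Bernstein theorem has to depend on the density. Indeed, the disks \eqref{e:Gamma} show that Corollary 1.2 in \cite{CM1} cannot hold with an exponent depending only on $N$.

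\vskip1mm
Several earlier results are close to ours. When $\Sigma^2$ has finite topology, quadratic area growth gives finite total curvature by a theorem of Li, \cite{L1}. That case of Theorem \ref{t:surface} can therefore also be assembled from the classical description of the ends in \cite{ChO}; cf. \cite{LT}. This route is not available for infinite genus, in higher dimensions, or for the local estimate below.

Under a two-sided polynomial bound, finite dimensionality on minimal submanifolds with Euclidean volume growth is due to Colding and Minicozzi, \cite{CM3}. See also \cite{L2} and, for slow growth and the role of a mean value constant less than two, \cite{LW}. What Theorem \ref{t:main} adds is the one-sided hypothesis and estimates that do not involve the dimension. One-sided bounds are usually handled with a scale-invariant Harnack inequality. Bombieri and Giusti, \cite{BG}, proved one on area-minimizing hypersurfaces, and Guo, \cite{Gu}, proved a local one near the points where a stationary varifold is indecomposable. No such inequality holds in the setting of Theorem \ref{t:main}, since there may be nonconstant bounded harmonic functions.

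\vskip1mm
Finally, we prove a local form of Theorem \ref{t:surface} for disks. The area ratio of a compact disk need not be an integer, yet the best H\"older exponent is always the reciprocal of one.

\begin{Thm}\label{t:holder}
Let $\Sigma^2\subset\overline{B_R}\subset\RR^N$ be a compact immersed minimal disk with $\partial\Sigma\subset\partial B_R$ and
$|\Sigma|\leq(m+1-\epsilon)\,\pi R^2$, where $m\geq1$ is an integer and $0<\epsilon\leq1$. If $u$ is harmonic on $\Sigma$, $0<s<R$, and $x,y$ belong to one component of $B_s\cap\Sigma$, then
\begin{align}
u(x)-u(y)\leq\e^{11}\left(\frac{s}{\sqrt\epsilon\,R}\right)^{\frac1m}\Big(u(x)-\inf_\Sigma u\Big)\,.\notag
\end{align}
For every $m$ and $\epsilon$ there are examples, with $s/R$ arbitrarily small, where the reverse inequality holds with $\frac12$ in place of $\e^{11}$.
\end{Thm}

Thus, when $|\Sigma|\leq C_a\,R^2$, the optimal exponent is $1/\lfloor C_a/\pi\rfloor$. The proof of Theorem 1.4 in \cite{CM1} gives an exponent of order $\e^{-24\,C_a}$.

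\vskip2mm
As in \cite{CM1}, no curvature bound enters the arguments. Section \ref{s:positive} rests on the monotonicity formula, Section \ref{s:gauss} on Brendle's logarithmic Sobolev inequality, and Section \ref{s:conformal} on the Fourier expansion of a conformal parametrization.

\section{Bound for the positive part}\label{s:positive}

In this section and the next, $\Theta<\infty$. By monotonicity, $|B_r(y)\cap\Sigma|\leq\Theta\,\omega_nr^n$ for all $y\in\RR^N$ and $r>0$. Define
\begin{align}
A_{y,r}f=\frac1{\omega_nr^n}\int_{B_r(y)\cap\Sigma}f\,.
\end{align}
For a locally Lipschitz $f$ and $0<s\leq r$, the weighted monotonicity formula (see Chapter 1 of \cite{CM4}) reads
\begin{align}\label{e:mono}
A_{y,r}f-A_{y,s}f=\frac1{\omega_n}\int_{(B_r(y)\setminus B_s(y))\cap\Sigma}f\,\frac{|(x-y)^\perp|^2}{|x-y|^{n+2}}+\int_s^rA_{y,\tau}\langle x-y,\nabla f\rangle\,\frac{d\tau}\tau\,.
\end{align}
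Testing against $(\tau^2-|x-y|^2)_+$ shows that the last term vanishes if $f$ is harmonic and is nonnegative if $f$ is subharmonic. In particular, a subharmonic $f\geq0$ satisfies the mean value inequality $f(y)\leq A_{y,r}f$ at each $y\in\Sigma$. Taking $f=1$ shows that, when $y=0$, the first term on the right of \eqref{e:mono} is at most $(\Theta-\Theta(s))\sup_{B_r\cap\Sigma}|f|$ in absolute value.

The following lemma takes the place of the Harnack inequality. Its first step is Moser's estimate for $\log w$, \cite{M}, which is also the starting point in \cite{CM1}. Balancing that estimate against the mean value inequality is in the spirit of \cite{BG}.

\begin{Lem}\label{l:harnack}
There are constants $\kappa$, $r_0$ and $C$, depending only on $\Sigma$, so that if $r\geq r_0$ and $w>0$ is harmonic on $B_{7r}\cap\Sigma$, then
\begin{align}
\sup_{B_r\cap\Sigma}w\leq C\,r^\kappa\sup_{B_{r_0}\cap\Sigma}w\,.
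\end{align}
\end{Lem}

\begin{proof}
Set $\Lambda=2^{1+n/2}\,\Theta$, $\eta=3^{-n}/32$ and $\kappa=\Lambda/\eta\geq2$. Choose $r_0$ with $\Theta-\Theta(r_0)\leq\eta$. Note that $B_{r_0}\cap\Sigma$ is not empty.

Since $\Delta\log w=-|\nabla\log w|^2$, every cutoff $\phi$ satisfies $\int\phi^2|\nabla\log w|^2\leq4\int|\nabla\phi|^2$. Take $\phi$ equal to one on $B_\tau(z)$ and decaying linearly to zero on $\partial B_{2\tau}(z)$. This gives $\tau^2A_{z,\tau}|\nabla\log w|^2\leq2^{n+2}\,\Theta$. By the Cauchy-Schwarz inequality,
\begin{align}\label{e:log}
\tau\,A_{z,\tau}|\nabla\log w|\leq\Lambda\qquad\text{whenever }B_{2\tau}(z)\subset B_{6r}\,.
\end{align}

Let $y$ be a maximum point of $(2r-|x|)^\kappa\,w(x)$ on the compact set $\overline{B_{2r}}\cap\Sigma$. Put $\delta=2r-|y|>0$ and $s=\delta/\kappa\leq r$. The choice of $y$ gives
\begin{align}\label{e:pick}
\sup_{B_r\cap\Sigma}w\leq\left(\frac\delta r\right)^\kappa w(y)\qquad\text{and}\qquad\sup_{B_s(y)\cap\Sigma}w\leq\left(1-\frac1\kappa\right)^{-\kappa}w(y)\leq4\,w(y)\,.
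\end{align}
Let $E=\{w\geq w(y)/(2\Theta)\}$. By the mean value inequality,
\begin{align}
w(y)\leq A_{y,s}w\leq\tfrac12\,w(y)+4\,w(y)\,A_{y,s}1_E\,,
\end{align}
so $A_{y,s}1_E\geq\frac18$.

We now carry this lower bound out to the scale $r$, and then back in to $B_{r_0}$. Define
\begin{align}
L=\kappa\log\frac{3r^2}{s\,r_0}>0\qquad\text{and}\qquad f=\min\left\{1,\left(1+\frac1L\log\frac{2\Theta\,w}{w(y)}\right)_+\right\}\,.
\end{align}
Then $0\leq f\leq1$, $f=1$ on $E$, and $|\nabla f|\leq|\nabla\log w|/L$. Applying \eqref{e:mono} at $y$, discarding the nonnegative first term, and using \eqref{e:log}, we get
\begin{align}
A_{y,r}f\geq\frac18-\frac\Lambda L\log\frac rs\,.
\end{align}
Since $B_r(y)\subset B_{3r}$, we have $A_{0,3r}f\geq3^{-n}A_{y,r}f$. Now apply \eqref{e:mono} and \eqref{e:log} at the origin:
\begin{align}
A_{0,r_0}f\geq A_{0,3r}f-\eta-\frac\Lambda L\log\frac{3r}{r_0}\geq4\eta-\eta-\frac\Lambda L\log\frac{3r^2}{s\,r_0}=2\eta\,.
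\end{align}
Hence $f>0$ at some point of $B_{r_0}\cap\Sigma$, and at that point $2\Theta\,\e^L\,w>w(y)$. Together with \eqref{e:pick} and $\delta=\kappa s$, this gives
\begin{align}
\sup_{B_r\cap\Sigma}w\leq2\Theta\left(\frac\delta r\cdot\frac{3r^2}{s\,r_0}\right)^\kappa\sup_{B_{r_0}\cap\Sigma}w=2\Theta\left(\frac{3\kappa\,r}{r_0}\right)^\kappa\sup_{B_{r_0}\cap\Sigma}w\,.
\end{align}
\end{proof}

\subsection{Two-sided bounds}
For a harmonic function $u$ on $\Sigma$, set
\begin{align}
M(r)=\sup_{B_r\cap\Sigma}|u|\qquad\text{and}\qquad M_-(r)=\sup_{B_r\cap\Sigma}u_-\,.
\end{align}
Lemma \ref{l:harnack} loses a large power of $r$. We recover it because $\Theta(r)$ is almost constant at large scales.

\begin{Lem}\label{l:two}
If $\alpha\geq0$ and $M_-(r)=O(r^\alpha)$, then $M(r)=O(r^\alpha)$. If $\alpha>0$ and $M_-(r)=o(r^\alpha)$, then $M(r)=o(r^\alpha)$.
\end{Lem}

\begin{proof}
Lemma \ref{l:harnack}, applied to $w=u+M_-(7r)+1$, gives $M(r)=O(r^{\kappa+\alpha})$. Set $\gamma=2^{-\kappa-\alpha-1}$ and choose $r_1\geq r_0$ with $2^n\,(\Theta-\Theta(r_1))\leq\gamma$. Let $r\geq r_1$. The mean value inequality for $|u|=u+2u_-$, on balls of radius $r$ centered in $B_r\cap\Sigma$, gives
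\begin{align}
M(r)\leq2^nA_{0,2r}|u|\leq2^nA_{0,2r}u+2^{n+1}\,\Theta\,M_-(2r)\,.
\end{align}
As $u$ is harmonic, \eqref{e:mono} gives $A_{0,2r}u\leq A_{0,r_1}u+(\Theta-\Theta(r_1))\,M(2r)$. Therefore
\begin{align}
M(r)\leq\gamma\,M(2r)+C\,(1+M_-(2r))\,,
\end{align}
with $C$ independent of $r$. We iterate this. Since $\gamma^jM(2^jr)\to0$ and $2^\alpha\gamma\leq\frac12$, we obtain
\begin{align}
M(r)\leq C\sum_{j=0}^\infty\gamma^j\left(1+M_-(2^{j+1}r)\right)\leq C'\Big(1+r^\alpha\sup_{t\geq r}\,t^{-\alpha}M_-(t)\Big)\,.
\end{align}
Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
This is the first claim in Lemma \ref{l:two}.
\end{proof}

\subsection{Liouville theorem for surfaces}
Here $n=2$, and we translate so that $x_0=0$. This changes neither $\Theta$ nor the growth condition. Call $r>0$ regular if it is a regular value of $|x|$ on $\Sigma$. Almost every $r$ is regular, and then $\overline{\Sigma_r}$ is a smooth compact domain.

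\begin{Lem}\label{l:star}
If $\Sigma$ has finite genus and one end, in particular if it is a disk, then ($\star$) holds.
\end{Lem}

\begin{proof}
Topologically, $\Sigma$ is a closed surface with a point $p$ removed. Choose an open disk $U$ around $p$ whose complement $K$ is connected and contains $x_0$. Let $r$ be regular and so large that $K\subset\Sigma_r$. Each component $\sigma$ of $\partial\Sigma_r$ bounds an open disk $U_\sigma\subset U$. Since $\Sigma_r$ is connected, contains $K$ and misses $\sigma$, the disk $U_\sigma$ is disjoint from $\overline{\Sigma_r}$. Thus $|x|>r$ at the points of $U_\sigma$ near $\sigma$, and the maximum principle for $|x|^2$ forces $p\in U_\sigma$. Two different components would therefore be nested. This is impossible, as $U_\sigma$ contains no point of $\partial\Sigma_r$.
\end{proof}

The exponent $1/\Theta$ comes from Wirtinger's inequality with a weight, a device used by Piccinini and Spagnolo, \cite{PS}, for elliptic equations in the plane.

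\begin{proof}[Proof of Theorem \ref{t:surface}]
Set $D(r)=\int_{\Sigma_r}|\nabla u|^2$ and $b=|\nabla|x||$. Let $r$ be regular with $\partial\Sigma_r$ connected, and write $u_T$ and $u_\nu$ for the tangential and conormal derivatives along this curve. Since $\Delta|x|^2=4$,
\begin{align}\label{e:flux}
\int_{\partial\Sigma_r}b=\frac2r\,|\Sigma_r|\leq2\pi\,\Theta\,r\,.
\end{align}
Parametrize $\partial\Sigma_r$ by the integral of $b$ with respect to arclength. Wirtinger's inequality in this parameter gives a constant $c$ with
\begin{align}
\int_{\partial\Sigma_r}(u-c)^2\,b\leq(\Theta\,r)^2\int_{\partial\Sigma_r}\frac{u_T^2}b\,.
\end{align}
The divergence theorem, the Cauchy-Schwarz inequality and the coarea formula now give
\begin{align}
D(r)=\int_{\partial\Sigma_r}(u-c)\,u_\nu\leq\Theta\,r\left(\int_{\partial\Sigma_r}\frac{u_T^2}b\right)^{\frac12}\left(\int_{\partial\Sigma_r}\frac{u_\nu^2}b\right)^{\frac12}\leq\frac{\Theta\,r}2\,D'(r)\,.
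\end{align}
By ($\star$), which includes disks by Lemma \ref{l:star}, this holds for almost every large $r$.

Suppose that $u$ is not constant. The sets $\Sigma_r$ exhaust $\Sigma$, so $D(r)>0$ for large $r$. As $\log D$ is nondecreasing, its increments dominate the integral of its derivative. Hence $D(r)\geq c'\,r^{2/\Theta}$ for some $c'>0$ and all large $r$. On the other hand, the Caccioppoli inequality and Lemma \ref{l:two} give
\begin{align}
D(r)\leq\frac4{r^2}\int_{B_{2r}\cap\Sigma}u^2\leq16\pi\,\Theta\,M(2r)^2=o(r^{2/\Theta})\,,
\end{align}
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:slab}]
For the first claim, apply Theorem \ref{t:main}(1) with $\alpha=0$ to the affine function defining the half-space. For the second, $x_3,\dots,x_N$ are constant by Theorem \ref{t:surface}. So $\Sigma$ is properly immersed in a plane, and the immersion is a covering and hence a diffeomorphism.
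\end{proof}

\section{Bound for Gaussian norms}\label{s:gauss}

For $t>0$, let $\rho_t=(4\pi t)^{-n/2}\,\e^{-|x|^2/4t}$ and let $\mu_t$ be the measure on $\Sigma$ with density $\rho_t$. The volume bound gives
\begin{align}\label{e:mass}
\mu_t(\Sigma)\leq\Theta\,,\qquad\text{and}\qquad\int(1+|x|^\alpha)^2\,d\mu_t\leq C\,t^\alpha\quad\text{for }t\geq1\,.
\end{align}
Since $\Delta|x|^2=2n$, we also have
\begin{align}\label{e:heat}
\partial_t\rho_t=\Delta\rho_t+\frac{|x^\perp|^2}{4t^2}\,\rho_t\,.
\end{align}
For $f\geq0$, set $\Ent_t(f)=\int f\log f\,d\mu_t-\left(\int f\,d\mu_t\right)\log\int f\,d\mu_t$.

Brendle proved (Corollary 2 in \cite{B}) that on a closed submanifold of Euclidean space, of any codimension and with mean curvature vector $H$, each smooth $\varphi>0$ satisfies
\begin{align}\label{e:brendle}
\Ent_1(\varphi)\leq\int\left(\frac{|\nabla\varphi|^2}\varphi+\Big|H+\frac{x^\perp}2\Big|^2\varphi\right)d\mu_1\,.
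\end{align}
On $\Sigma$ this implies that
\begin{align}\label{e:lsi}
\Ent_t(g^2)\leq\int\left(4t\,|\nabla g|^2+\frac{|x^\perp|^2}{4t}\,g^2\right)d\mu_t
\end{align}
for every locally Lipschitz $g$ such that $\sup_{B_r\cap\Sigma}|g|$ and $\int_{B_r\cap\Sigma}|\nabla g|^2$ grow at most polynomially. To see this, rescale so that $t=1$. By cutting off and smoothing, we may take $g$ to be smooth and supported in the interior of a smooth compact domain. Let $P$ be the double of that domain, $X:P\to\RR^N$ a smooth map that agrees with the immersion near the support of $g$, and $Y$ an embedding of $P$ in some Euclidean space. Apply \eqref{e:brendle} to $\varphi=g^2+\delta$ and the embedding $(X,\epsilon\,Y)$. Letting first $\delta\to0$ and then $\epsilon\to0$ gives \eqref{e:lsi}.

The $x^\perp$ term in \eqref{e:heat} pays for the one in \eqref{e:lsi}. Because of this, Gross's proof of Nelson's hypercontractive estimate, \cite{Gr}, can be run on $\Sigma$ with the Euclidean constants.

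\begin{Lem}\label{l:hyper}
Let $v\geq0$ be a locally Lipschitz subharmonic function of polynomial growth on $\Sigma$. For all $p\geq2$ and $t>0$,
\begin{align}
t\,\partial_t\int v^p\,d\mu_t&\geq\frac{p-1}p\,\Ent_t(v^p)\,,\label{e:ent}\\
\|v\|_{L^p(\mu_t)}&\leq\|v\|_{L^2(\mu_{(p-1)t})}\,.\label{e:hyper}
\end{align}
\end{Lem}

\begin{proof}
We may assume that $v\not\equiv0$. By the Caccioppoli inequality, $\int_{B_r\cap\Sigma}|\nabla v|^2$ grows at most polynomially. The decay of $\rho_t$ therefore justifies the differentiations and integrations by parts below. Put $g=v^{p/2}$ and $Z(p,t)=\int v^p\,d\mu_t>0$. Testing $\Delta v\geq0$ against $p\,v^{p-1}\rho_t$ gives
\begin{align}
\int v^p\,\Delta\rho_t=-\int\langle\nabla v^p,\nabla\rho_t\rangle\geq p\,(p-1)\int v^{p-2}|\nabla v|^2\,d\mu_t=\frac{4(p-1)}p\int|\nabla g|^2\,d\mu_t\,.
\end{align}
By \eqref{e:heat}, it follows that
\begin{align}
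t\,\partial_tZ\geq\frac{p-1}p\int4t\,|\nabla g|^2\,d\mu_t+\int\frac{|x^\perp|^2}{4t}\,g^2\,d\mu_t\,.
\end{align}
The last integral is nonnegative, so \eqref{e:lsi} gives \eqref{e:ent}.

Next, fix $T>0$ and let $p(t)=1+T/t$ for $0<t\leq T$, so that $p\geq2$ and $p'=-(p-1)/t$. Since $\partial_p\left(\frac1p\log Z\right)=\Ent_t(v^p)/(p^2Z)$, we get from \eqref{e:ent} that
\begin{align}
\frac d{dt}\,\frac{\log Z(p(t),t)}{p(t)}=-\frac{p-1}t\,\frac{\Ent_t(v^p)}{p^2Z}+\frac{\partial_tZ}{p\,Z}\geq0\,.
\end{align}
Comparing $t$ with $T=(p(t)-1)\,t$, where the exponent is $2$, gives \eqref{e:hyper}.
\end{proof}

\subsection{Dimension estimate}
We choose a good scale with a Gram determinant, as in \cite{CM3,L2}. In those papers, the sum of the squares of an orthonormal basis is then bounded with the mean value inequality, which brings in the dimension. We instead apply \eqref{e:hyper} to a random linear combination of the basis.

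\begin{proof}[Proof of Theorem \ref{t:main}(2)]
The claimed bound is at least one, so it suffices to consider a subspace $V\subset\cH_\alpha$ of finite dimension $k\geq2$. Set $p=2k/\alpha$ and $\lambda=p-1>1$. Let $G(t)$ be the Gram matrix in $L^2(\mu_t)$ of a fixed basis of $V$. By part (1) and \eqref{e:mass}, we have $0<\det G(t)\leq C\,t^{k\alpha}$ for $t\geq1$. Hence, given $\beta>\alpha$, some $t\in\{1,\lambda,\lambda^2,\dots\}$ satisfies
\begin{align}
\det G(\lambda t)\leq\lambda^{k\beta}\det G(t)\,.
\end{align}
Let $u_1,\dots,u_k$ be a basis of $V$ that is orthonormal in $L^2(\mu_{\lambda t})$, and set $K=\sum_iu_i^2$. The Gram matrix of the $u_i$ in $L^2(\mu_t)$ has determinant at least $\lambda^{-k\beta}$. By the arithmetic-geometric mean inequality, its trace satisfies
\begin{align}\label{e:lower}
\int K\,d\mu_t\geq k\,\lambda^{-\beta}\,.
\end{align}

For a unit vector $\xi\in\CC^k$, the function $v_\xi=|\sum_i\xi_i\,u_i|$ is subharmonic and has norm one in $L^2(\mu_{\lambda t})$. So $\int v_\xi^p\,d\mu_t\leq1$ by \eqref{e:hyper}. Let $\xi$ be uniformly distributed on the unit sphere. By unitary invariance, $v_\xi(x)^2$ has the same distribution as $K(x)\,|\xi_1|^2$. Moreover, for $0<q<1$, the event $|\xi_1|^2\geq q$ has probability $(1-q)^{k-1}$. Averaging in $\xi$ thus gives
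\begin{align}
q^{\frac p2}\,(1-q)^k\int K^{\frac p2}\,d\mu_t\leq1\,.
\end{align}
Take $q=1/(1+\alpha)$ and recall that $2k/p=\alpha$. H\"older's inequality, \eqref{e:mass} and $\Theta\geq1$ give
\begin{align}\label{e:upper}
\int K\,d\mu_t\leq\Theta\left(\int K^{\frac p2}\,d\mu_t\right)^{\frac2p}\leq\Theta\,\frac{(1+\alpha)^{1+\alpha}}{\alpha^\alpha}\leq\Theta\left(\frac4\alpha\right)^\alpha\,.
\end{align}
The last step holds because $(1+\alpha)\log(1+\alpha)\leq\alpha\log4$ on $[0,1]$, by convexity. Combine \eqref{e:lower} and \eqref{e:upper}, let $\beta\to\alpha$, and use $\lambda\leq2k/\alpha$. We get $k^{1-\alpha}\leq(8/\alpha^2)^\alpha\,\Theta$, which implies the stated bound.

As $\alpha\to0$ that bound tends to $\Theta$, so it is less than $\lfloor\Theta\rfloor+1$ for some $\alpha=\alpha(\Theta)>0$. Since the dimension is an integer, the last claim follows.
\end{proof}

\subsection{Liouville theorem below density two}
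We follow the two phases $u_+$ and $u_-$ simultaneously, as in the monotonicity formula of Alt, Caffarelli and Friedman, \cite{ACF}.

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
Let $u\in\cH_\alpha$ be nonconstant. After subtracting a constant, $u$ takes both signs. Set $Z_\pm(t)=\int u_\pm^2\,d\mu_t>0$ and $a_\pm(t)=\mu_t(\{u_\pm>0\})$. Jensen's inequality gives $\Ent_t(u_\pm^2)\geq-Z_\pm\log a_\pm$. Since $a_++a_-\leq\Theta$, applying \eqref{e:ent} with $p=2$ to $u_+$ and to $u_-$ yields
\begin{align}
t\,\partial_t\log(Z_+Z_-)\geq-\frac12\log(a_+a_-)\geq\log\frac2\Theta\,.
\end{align}
By part (1) and \eqref{e:mass}, $Z_+Z_-\leq C\,t^{2\alpha}$ for $t\geq1$. Hence $2\alpha\geq\log\frac2\Theta$.
\end{proof}

\subsection{Examples with density two}
The submanifolds below are the rotationally symmetric case of Joyce's evolving paraboloids, from Section 7 of \cite{J}. We check the properties that we need directly.

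\begin{proof}[Proof of Proposition \ref{p:example}]
Set $d=n-1\geq2$. For $\sigma\in\RR$, let $w=(\sigma+i)^{1/d}$ be the principal root and let
\begin{align}
t(\sigma)=\frac1d\int_0^\sigma(1+\tau^2)^{\frac1d-1}\,d\tau\,,\qquad\text{so that}\qquad t'(\sigma)=\frac1d\,|w|^{2-2d}\,.
\end{align}
Define $\Phi:\RR^d\times\RR\to\CC^d\times\CC$ by
\begin{align}
\Phi(y,\sigma)=\left(w\,y,\ \tfrac12\,(|w|^2-|y|^2)-i\,t\right)\,.
\end{align}
The last coordinate determines $\sigma$, and $w\neq0$, so $\Phi$ is injective. With $h=\frac12(|w|^2+|y|^2)$ we have $|\Phi|^2=h^2+t^2$, so $\Phi$ is proper.

Use $t$ as a parameter in place of $\sigma$. Then $\partial_tw=\bar w^{d-1}$, and
\begin{align}
\partial_{y_j}\Phi=(w\,e_j,\,-y_j)\,,\qquad\partial_t\Phi=(\bar w^{d-1}y,\ \bar w^d)\,.
\end{align}
The Hermitian products of these $n$ vectors are real, and their complex determinant is $2h\,|w|^{2d-2}>0$. So $\Phi$ is a Lagrangian embedding on which $dz_1\wedge\dots\wedge dz_n$ is real and equal to the volume form. Its image $\Sigma$ is therefore special Lagrangian, and is area-minimizing by \cite{HL}. In the coordinates $(y,\sigma)$, the volume density is $2h/d$.

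Up to sign, $t$ is a coordinate function. It is bounded if $d\geq3$. If $d=2$, then $t=\frac12\operatorname{arcsinh}\sigma$ and $|\sigma|\leq2\,|\Phi|$, so it grows at most logarithmically.

It remains to find $\Theta$. Let $h_0=\frac12(|\sigma|^{2/d}+|y|^2)$. Then $0\leq h-h_0\leq\frac12$, and $|\Phi|/h_0\to1$ at infinity. Substituting $\sigma=\pm a^d$, we see that $|B_r\cap\Sigma|$ is asymptotic to
\begin{align}
\int_{\{h_0<r\}}\frac{2h_0}d=2\int_{\{a>0,\ a^2+|y|^2<2r\}}a^{d-1}(a^2+|y|^2)\,dy\,da=2\,\omega_nr^n\,.
\end{align}
The last equality uses the parabolic coordinates $(y,a)\mapsto(a\,y,\frac12(a^2-|y|^2))$. This map sends $\{a>0\}$ bijectively onto $\RR^n$ minus a ray, with norm $\frac12(a^2+|y|^2)$ and Jacobian $a^{d-1}(a^2+|y|^2)$. Thus $\Theta=2$.
\end{proof}

\section{Bound for the conformal coordinate}\label{s:conformal}

Let $\Sigma$, $m$, $\epsilon$, $s$, $x$ and $y$ be as in Theorem \ref{t:holder}, and rescale so that $R=1$. Choose a conformal parametrization $X:\overline\DD\to\Sigma$ by the closed unit disk that sends $0$ to $x$, and let $z_0$ be the point sent to $y$. As a map to $\RR^N$, $X$ is harmonic, with $|X|=1$ on $\partial\DD$.

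The H\"older estimate reduces to the following:

\begin{Lem}\label{l:conformal}
We have $|z_0|\leq\sqrt2\,\e^9\,(s/\sqrt\epsilon)^{1/m}$.
\end{Lem}

\begin{proof}
Expanding $X$ in a Fourier series gives numbers $b_k\geq0$ with
\begin{align}
I(\tau)=\frac1{2\pi}\int_0^{2\pi}|X(\tau\,\e^{i\theta})|^2\,d\theta=\sum_{k=0}^\infty b_k\,\tau^{2k}\qquad\text{and}\qquad|\Sigma|=\frac12\int_\DD|\nabla X|^2=\pi\sum_{k=0}^\infty k\,b_k\,.
\end{align}
Since $\sum b_k=I(1)=1$, the area bound implies that
\begin{align}
\epsilon\leq\sum_{k=0}^\infty(m+1-k)\,b_k\leq(m+1)\sum_{k=0}^mb_k\leq2^m\sum_{k=0}^mb_k\,.
\end{align}
Thus the modes of order at most $m$ carry a definite weight, and
\begin{align}\label{e:modes}
I(\tau)\geq\epsilon\left(\frac{\tau^2}2\right)^m\qquad\text{for }0<\tau\leq1\,.
\end{align}

We next use the Courant-Lebesgue argument to find a circle on which $X$ is small. We may assume that $z_0\neq0$. Let $f=\min\{5m,(\log(|X|/s))_+\}$. As in \eqref{e:flux}, for almost every $r<1$ the integral of $|\nabla|X||$ over $\partial B_r\cap\Sigma$ is $2\,|B_r\cap\Sigma|/r$. By monotonicity, this is at most $2r\,|\Sigma|\leq4\pi m\,r$. Conformal invariance of the energy and the coarea formula give
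\begin{align}\label{e:energy}
\int_\DD|\nabla f|^2\leq\int_s^{\e^{5m}s}\frac{4\pi m\,r}{r^2}\,dr=20\pi\,m^2\,.
\end{align}
There is a path from $0$ to $z_0$ along which $|X|<s$. So $f$ vanishes somewhere on each circle $|z|=\tau\leq|z_0|$. If $f$ also takes the value $5m$ on this circle, then $\int|f_\theta|\,d\theta\geq10m$, and hence $\int f_\theta^2\,d\theta\geq50\,m^2/\pi$. Were this so for every $\tau\in[\e^{-4}|z_0|,|z_0|]$, integrating against $d\tau/\tau$ would give
\begin{align}
\int_\DD|\nabla f|^2\geq\frac{200\,m^2}\pi\,.
\end{align}
This contradicts \eqref{e:energy}, because $\pi^2<10$.

Hence $|X|<\e^{5m}s$ on some circle of radius $\tau\geq\e^{-4}|z_0|$. By \eqref{e:modes}, this radius satisfies $\tau\leq\sqrt2\,\e^5\,(s/\sqrt\epsilon)^{1/m}$, which proves the lemma.
\end{proof}

\subsection{Sharp H\"older regularity}

\begin{proof}[Proof of Theorem \ref{t:holder}]
The function $w=u\circ X-\inf_\Sigma u$ is nonnegative and harmonic on $\DD$. By Harnack's inequality in the disk,
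\begin{align}
w(z_0)\geq\frac{1-|z_0|}{1+|z_0|}\,w(0)\geq(1-2\,|z_0|)\,w(0)\,.
\end{align}
That is, $u(x)-u(y)\leq2\,|z_0|\,(u(x)-\inf_\Sigma u)$. The estimate now follows from Lemma \ref{l:conformal}, since $2\sqrt2<\e^2$.

For the examples, take any $0<\tau<\sqrt\epsilon/2$, and set $\delta=\sqrt\epsilon\,\tau^m$ and $s=2\delta<1$. The holomorphic embedding
\begin{align}
X(z)=\left(\delta\,z,\ \sqrt{\epsilon-\delta^2}\,z^m,\ \sqrt{1-\epsilon}\,z^{m+1}\right)\in\CC^3
\end{align}
of $\overline\DD$ has $|X|=1$ on $\partial\DD$ and area at most $(m+1-\epsilon)\,\pi$. For $|z|\leq\tau$ we have $|X|^2\leq3\delta^2<s^2$. So $x=X(0)$ and $y=X(-\tau)$ belong to one component of $B_s\cap\Sigma$. The harmonic function $u=\operatorname{Re}z$ has $u(x)-\inf_\Sigma u=1$ and
\begin{align}
u(x)-u(y)=\tau\geq\frac12\left(\frac s{\sqrt\epsilon}\right)^{\frac1m}\,.
\end{align}
\end{proof}

An $L^1$ bound, as in \cite{CM1}, follows as well. Let $s<R/2$, choose a regular value $r\in(R/2,3R/4)$ of $|X|$, and apply the theorem to the closure of the component of $B_r\cap\Sigma$ containing $x$ and $y$. This is a disk by the maximum principle, and it obeys the same bound on the area ratio by monotonicity. The mean value inequality bounds $|u|$ on it, so that, for an absolute constant $C$,
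\begin{align}
|u(x)-u(y)|\leq C\left(\frac s{\sqrt\epsilon\,R}\right)^{\frac1m}R^{-2}\int_\Sigma|u|\,.
\end{align}

\end{document}
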